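\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\oM}{\overline{M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\oEff}{\overline{\operatorname{Eff}}}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{discussion}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{statement}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{discussion}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title{Hypertrees, Grassmannians, and Cramer's rule}
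\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet and Tevelev proved that every irreducible hypertree defines an
irreducible, extremal and exceptional divisor on $\oM_{0,n}$.
We give a short proof of their theorem, based on Cramer's rule and one dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Effective divisors have been central to the birational geometry of moduli of curves
since the work of Harris and Mumford \cite{HM}. In genus zero the obvious ones are the
components of the boundary of $\oM_{0,n}$. Keel and Vermeire \cite{V} found that these
fail to generate the effective cone already for $n=6$, and Castravet and Tevelev \cite{CT}
placed that example in a large family of extremal divisors indexed by combinatorial data.
Our purpose is to give a short proof of their main theorem.
The ground field $k$ is algebraically closed, of any characteristic.

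\begin{Definition}
Let $\Gamma=\{\Gamma_1,\ldots,\Gamma_d\}$ be a collection of subsets of $N=\{1,\ldots,n\}$,
called \emph{hyperedges}, each of size at least three.
The \emph{surplus} of a non-empty set $S\subset\{1,\ldots,d\}$ is
$$\sigma(S)=\Bigl|\bigcup_{j\in S}\Gamma_j\Bigr|-2-\sum_{j\in S}(|\Gamma_j|-2).$$
We call $\Gamma$ \emph{tight} if no surplus is negative and $\sum_{j=1}^d(|\Gamma_j|-2)=n-2$.
Such a collection covers $N$.
The \emph{valence} $v_i$ counts the hyperedges through $i$.
A \emph{hypertree} is a tight collection with all $v_i\ge2$.
It is \emph{irreducible} if $\sigma(S)>0$ whenever $1<|S|<d$.
\end{Definition}

\begin{Definition}
Distinct points $p_1,\ldots,p_n\in\bP^2$ form a \emph{planar realization} of an irreducible hypertree $\Gamma$
if three or more of them lie on a line exactly when their indices lie in a common hyperedge.
Consider all points of $M_{0,n}$ that arise by projecting a planar realization from a point of $\bP^2$.
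Their closure in $\oM_{0,n}$ is denoted by $D_\Gamma$.
\end{Definition}

A birational map of normal projective varieties is a \emph{contraction} if its inverse contracts no divisor.

\begin{Theorem}[{\cite[Theorem 1.5]{CT}}]\label{main}
Let $\Gamma$ be an irreducible hypertree. Then:
\begin{enumerate}
\item $D_\Gamma$ is a non-empty irreducible divisor.
\item Its class spans an extremal ray of the effective cone of $\oM_{0,n}$, and also of the closure $\oEff(\oM_{0,n})$ of this cone.
\item There are a normal projective variety $X_\Gamma$ and a birational contraction
$\varphi:\oM_{0,n}\dra X_\Gamma$ whose exceptional locus has exactly one component meeting $M_{0,n}$, namely $D_\Gamma$.
\end{enumerate}
The same holds for the pull-back of $D_\Gamma$ to $\oM_{0,n}$ when $\Gamma$ is an irreducible hypertree on a subset of $N$.
\end{Theorem}

Here is the idea. A point of $M_{0,n}$ is a plane in $k^N$, up to rescaling the coordinates.
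Restricting this plane to the hyperedges gives a rational map
$$\rho:\ \operatorname{Gr}(2,k^N)\dra Y=\prod_{j=1}^d\operatorname{Gr}(2,k^{\Gamma_j}).$$
To invert $\rho$ one solves $n-2$ linear equations in $n$ unknowns, so Cramer's rule gives a multilinear inverse $\Psi$.
In Pl\"ucker coordinates, $\Psi\circ\rho$ is multiplication by a form $F$,
while $\rho\circ\Psi$ multiplies the $j$-th factor by a form $c_j$. This forces
$$F\circ\Psi=c_1\cdots c_d.$$
A dimension count shows that each $c_j$ is irreducible, and then $F$ is irreducible for degree reasons.
It is the equation of $D_\Gamma$: an unwanted collinearity would make $F$ divide a form whose weight at some vertex is too small.
Finally, $X_\Gamma$ is a torus quotient of $Y$, and the same dimension count shows that it is a contraction of $\oM_{0,n}$.

\begin{Remarks}
(a) The proof of \cite[Theorem 1.5]{CT} occupies Sections 2--6 of that paper.
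It develops a theory of capacity to list the boundary divisors contracted by a product of forgetful maps,
and gets irreducibility by comparing Picard numbers.
Planar realizations come from a partial computation of divisor classes by means of discrepancies,
and the contraction from Gieseker stability and the boundary of a compactified Jacobian.
None of these steps is needed here, and no result of \cite{CT} is assumed.

(b) We do keep three ideas of Castravet and Tevelev.
The first is the map to be studied: on $M_{0,n}$, our $\varphi$ is their map to the relative Picard scheme
of hypertree curves, written in coordinates. We compactify its target differently,
and do not reprove the separate assertions about compactified Jacobians in \cite[Theorem 1.10]{CT}.
The second is to exchange one incidence for a new triple, as in \cite[\S6]{CT}.
The third is to prove extremality after pulling back to $\oM_{0,n+1}$ \cite{CT0,CT}.

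(c) For collections of triples, the map $\rho$, its inverse and the form $F$ go back to
Sturmfels and Zelevinsky \cite[\S4]{SZ}. The product formula above is implicit in their construction;
see the account in \cite[\S2]{Ts}. The non-vanishing of $F$ is also closely related to Whiteley's
criterion for lifting generic pictures \cite{W}.
What we add is a way to deduce all of Theorem~\ref{main} from this linear algebra.

(d) Determinantal equations of $D_\Gamma$ were given in \cite[\S8]{CT} for triples and by Opie \cite{O} in general,
in both cases using the theory of \cite{CT}. The same determinants occur in on-shell forms \cite{ABCPT,Te,LPST};
for triples, $\Psi$ is a boundary measurement map in the sense of \cite{LPST}.
We are not aware of another published proof of Theorem~\ref{main}.

(e) The conjecture of \cite{CT} that boundary and hypertree divisors generate the effective cone
was disproved in \cite{O,DGJ}.
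\end{Remarks}

The paper is organized as follows. Section~\ref{cramer} contains the linear algebra and the dimension count.
In Section~\ref{irred} we show that $F$ is irreducible, and in Section~\ref{planar} that it defines $D_\Gamma$.
The contraction is constructed in Section~\ref{contr}. Section~\ref{extr} treats extremality and completes the proof.
Only classical facts are quoted, and each is stated where it is used.

\tableofcontents

\section{Cramer's Rule and a Dimension Count}\label{cramer}

In this section $\Gamma$ is any tight collection.

\begin{Notation}
A \emph{plane} is a two-dimensional vector subspace; we represent it by a decomposable bivector.
The \emph{restriction} of a vector, bivector or subspace to $A\subset N$ is its image under the projection $k^N\to k^A$. Put
$$G=\operatorname{Gr}(2,k^N),\qquad Y=\prod_{j=1}^d\operatorname{Gr}(2,k^{\Gamma_j}).$$
Both varieties have dimension $2n-4$. It is classical that the rings
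$$R=\bigoplus_{m\in\bZ}H^0(G,\cO(m)),\qquad R_Y=\bigoplus_{m\in\bZ^d}H^0(Y,\cO(m))$$
are factorial and are generated by the Pl\"ucker coordinates. We write these as $[ab]$ on $G$
and as $[ab]_j$ on the $j$-th factor of $Y$.
Let $G^0\subset G$ and $Y^0\subset Y$ be the open sets where none of them vanishes.

The torus $T=(k^*)^N\subset k^N$ acts on $G$ and $Y$.
The coordinate functions on a plane $\Pi\in G^0$ give $n$ distinct points of the line $\bP(\Pi^*)$,
and this makes $G^0$ a principal $T/k^*$-bundle over $M_{0,n}$ \cite{GM,Ka}.
For a bivector $\Omega\in\bigwedge^2k^N$ put $\rho(\Omega)=(\Omega|_{\Gamma_1},\ldots,\Omega|_{\Gamma_d})$.
This defines an equivariant morphism $\rho:G^0\to Y^0$.
\end{Notation}

\begin{Review}\textsc{Cramer's rule.}
For $\Lambda=(\Lambda_1,\ldots,\Lambda_d)\in Y$, let
$$V(\Lambda)=\{s\in k^N\ :\ s|_{\Gamma_j}\in\Lambda_j\ \text{for all } j\}.$$
This space is cut out by $\sum(|\Gamma_j|-2)=n-2$ linear equations, so $\dim V(\Lambda)\ge2$.

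For $A\subset N$, the wedge product gives an isomorphism
$*:\bigwedge^2k^A\to\bigwedge^{|A|-2}(k^A)^*$. It sends the bivector of a plane to the
product of $|A|-2$ linear equations of that plane. Define a multilinear map
$\Psi:\prod_j\bigwedge^2k^{\Gamma_j}\to\bigwedge^2k^N$ by
$${*\Psi}(\omega_1,\ldots,\omega_d)={*\omega_1}\wedge\cdots\wedge{*\omega_d}.$$
From now on all $\omega_j$ and $\Omega$ are decomposable. If $\omega=(\omega_1,\ldots,\omega_d)$ represents $\Lambda$,
the right-hand side is the product of the $n-2$ equations of $V(\Lambda)$.
Hence $\Psi(\omega)$ represents $V(\Lambda)$ if this space is a plane, and is zero otherwise.
In particular, the coordinates $\Psi_{ab}\in R_Y$ of $\Psi$ satisfy
\begin{equation}\label{zeros}
\Psi_{ab}(\Lambda)=0\iff s_a=s_b=0\ \text{ for some non-zero } s\in V(\Lambda).
\end{equation}
\end{Review}

\begin{Theorem}\label{forms}
There are non-zero forms $F=F_\Gamma\in R$ and $c_1,\ldots,c_d\in R_Y$ such that
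\begin{equation}\label{inverse}
\Psi(\rho(\Omega))=F(\Omega)\,\Omega,\qquad \Psi(\omega)|_{\Gamma_j}=c_j(\omega)\,\omega_j.
\end{equation}
The form $F$ has degree $d-1$. The form $c_j$ has degree $0$ in $\omega_j$ and degree $1$ in each other argument. Moreover,
\begin{equation}\label{product}
F\circ\Psi=c_1\cdots c_d,
\end{equation}
\begin{equation}\label{weight}
F(t\Omega)=\Bigl(\prod_{i\in N}t_i^{v_i-1}\Bigr)F(\Omega)\qquad\text{for } t\in T.
\end{equation}
\end{Theorem}

To see that these forms are non-zero, we sort the vectors of $V(\Lambda)$ by their zeros.
The resulting count will be used again in Sections \ref{irred} and \ref{contr}.

\begin{Lemma}\label{count}
For $Z\subsetneq N$, let $I_Z\subset\bP(k^N)\times Y$ be the set of pairs $([s],\Lambda)$ such that
$s\in V(\Lambda)$ and $\{i: s_i=0\}=Z$. Then $I_Z$ is irreducible, and
$$\dim I_Z=\dim Y+1-\eps(Z),\qquad\text{where}\quad \eps(Z)=|Z|-\sum_{\Gamma_j\subset Z}(|\Gamma_j|-2).$$
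If $|Z|\ge2$ then $\eps(Z)\ge2$. If $\Gamma$ is an irreducible hypertree and $\eps(Z)=2$, then $Z$ is a pair or a hyperedge.
\end{Lemma}

\begin{proof}
The possible points $[s]$ form one $T$-orbit, of dimension $n-1-|Z|$. Fix one of them.
If $\Gamma_j\subset Z$, the plane $\Lambda_j$ is arbitrary and depends on $2(|\Gamma_j|-2)$ parameters.
Otherwise it must contain a given non-zero vector, and varies in a projective space of dimension $|\Gamma_j|-2$.
So $I_Z$ is irreducible of dimension
$$(n-1-|Z|)+(n-2)+\sum_{\Gamma_j\subset Z}(|\Gamma_j|-2)=2n-3-\eps(Z).$$
Let $S=\{j:\Gamma_j\subset Z\}$. If $S$ is empty then $\eps(Z)=|Z|$. If not, then
$$\eps(Z)=2+\sigma(S)+\Bigl|Z\setminus\bigcup_{j\in S}\Gamma_j\Bigr|,$$
and $|S|<d$ because $Z\ne N$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
If $\Psi(\omega)\ne0$, it represents a plane whose restriction to $\Gamma_j$ lies in $\Lambda_j$.
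So $\Psi(\omega)|_{\Gamma_j}$ is always a multiple of $\omega_j$.
The factor equals $\Psi_{ab}/[ab]_j$ wherever $[ab]_j\ne0$. These open sets cover $Y$,
so the factor is an element $c_j\in R_Y$ of the stated multidegree.
Likewise $\Psi(\rho(\Omega))$ is always a multiple of $\Omega$, since a plane satisfies the
equations of its own restrictions. This defines $F\in R$, of degree $d-1$.

By \eqref{zeros}, the zero set of $\Psi_{ab}$ is the union of the images of the $I_Z$ with $a,b\in Z$.
They have dimension less than $\dim Y$ by Lemma~\ref{count}. Thus
\begin{equation}\label{nonzero}
\Psi_{ab}\ne0\ \text{ in } R_Y\ \text{ for all } a\ne b,
\end{equation}
and in particular $c_j\ne0$. By \eqref{inverse} and multilinearity,
$$F(\Psi(\omega))\,\Psi(\omega)=\Psi\bigl(\rho(\Psi(\omega))\bigr)=\Psi(c_1\omega_1,\ldots,c_d\omega_d)=c_1\cdots c_d\,\Psi(\omega).$$
This proves \eqref{product} and shows that $F\ne0$.

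Finally, on $\bigwedge^2k^A$ we have $*\circ t=(\prod_{i\in A}t_i)\;t\circ *$.
Using this for $A=\Gamma_1,\ldots,\Gamma_d$ and for $A=N$ gives
$\Psi(t\omega)=(\prod_it_i^{v_i-1})\,t\Psi(\omega)$. Taking $\omega=\rho(\Omega)$ gives \eqref{weight}.
\end{proof}

\begin{Definition}
Let $\Delta_\Gamma\subset M_{0,n}$ be the image of the closed $T$-invariant set
\begin{equation}\label{jump}
\{\Pi\in G^0: F(\Pi)=0\}=\{\Pi\in G^0:\dim V(\rho(\Pi))\ge3\}.
\end{equation}
\end{Definition}

\begin{Example}
For the complete quadrilateral $\Gamma=\{123,345,156,246\}$ one finds
$$\pm c_1=[35]_2[16]_3[24]_4-[34]_2[15]_3[26]_4.$$
Erasing the subscripts gives $\pm F$, the equation of a Keel--Vermeire divisor.
\end{Example}

\section{Irreducibility of the Form $F_\Gamma$}\label{irred}

\begin{Theorem}\label{prime}
If $\Gamma$ is an irreducible hypertree, then $F$ is a prime element of $R$,
and $\Delta_\Gamma$ is a non-empty irreducible divisor in $M_{0,n}$.
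\end{Theorem}

\begin{Review}\label{pairs}
Two hyperedges $\Gamma_j,\Gamma_l$ have surplus $2-|\Gamma_j\cap\Gamma_l|$.
A hypertree therefore has $d\ge3$, since otherwise the valence condition would force $\Gamma_1=\Gamma_2=N$.
It follows that in an irreducible hypertree each pair of vertices lies in at most one hyperedge.
\end{Review}

\begin{proof}[Proof of Theorem~\ref{prime}]
We first show that $c_j$ is prime. Choose distinct $a,b\in\Gamma_j$, so that
$$\Psi_{ab}=c_j\cdot[ab]_j.$$
By \eqref{zeros}, the hypersurface $\{\Psi_{ab}=0\}$ is the union of the images of the irreducible varieties $I_Z$ with $a,b\in Z$.
By Lemma~\ref{count} and \ref{pairs}, only $I_{\{a,b\}}$ and $I_{\Gamma_j}$ have dimension as large as $\dim Y-1$.
So $\Psi_{ab}$ has at most two distinct prime factors. One is $[ab]_j$, which does not divide $c_j$
because $c_j$ has degree $0$ in $\omega_j$. Hence $c_j$ is a power of a single prime.
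It has degree $1$ in the other arguments, so it is prime.

Now let $f\in R$ divide $F$. Then $f$ is homogeneous, say of degree $e$,
and $f\circ\Psi$ has multidegree $(e,\ldots,e)$. By \eqref{product}, $f\circ\Psi$ is a non-zero scalar times
$\prod_{j\in S}c_j$ for some $S\subset\{1,\ldots,d\}$.
The degree of this product in $\omega_j$ is $|S|-1$ for $j\in S$ and $|S|$ for $j\notin S$.
Thus $S$ is empty or everything, that is, $e=0$ or $e=d-1$. So $F$ is prime.

Since $\deg F\ge2$, the form $F$ divides no Pl\"ucker coordinate. Its zero set therefore meets $G^0$ in a
non-empty irreducible divisor, which descends to $\Delta_\Gamma$.
\end{proof}

\section{Torus Weights and Planar Realizations}\label{planar}

\begin{Theorem}\label{realize}
If $\Gamma$ is an irreducible hypertree, then $D_\Gamma$ is the closure of $\Delta_\Gamma$.
In particular, $\Gamma$ has a planar realization.
\end{Theorem}

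\begin{Review}\label{flags}
Suppose that $p_1,\ldots,p_n$ span $\bP^2$ and project from a point $p$ to $n$ distinct points.
Lift the $p_i$ to $k^3$. Evaluating linear forms on these vectors gives a three-dimensional subspace $W\subset k^N$.
The forms vanishing at $p$ give a plane $\Pi\subset W$, which lies in $G^0$ and represents the projected configuration.
Conversely, every such flag $\Pi\subset W$ with $\Pi\in G^0$ arises in this way:
take for $p_i\in\bP(W^*)$ the $i$-th coordinate function, and for $p$ the annihilator of $\Pi$.
These $p_i$ are distinct because their projections are.

For $|A|\ge2$, the points $\{p_i\}_{i\in A}$ are collinear if and only if $\dim W|_A=2$, that is, $W|_A=\Pi|_A$.
So all hyperedges of a tight collection $\Gamma$ are collinear if and only if $W\subset V(\rho(\Pi))$.
By \eqref{jump}, a given $\Pi\in G^0$ lies in such a $W$ if and only if $F_\Gamma(\Pi)=0$.
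\end{Review}

\begin{Lemma}\label{exchange}
Let $\Gamma$ be an irreducible hypertree and let $\tau\subset N$ be a triple contained in no hyperedge.
There is a tight collection $\Gamma^\tau$, consisting of $\tau$ and of subsets of hyperedges of $\Gamma$,
such that $F_\Gamma$ does not divide $F_{\Gamma^\tau}$.
\end{Lemma}

\begin{proof}
Choose $i\notin\tau$ and delete it from one hyperedge that contains it. No surplus decreases.
The surplus of the whole collection rises to $1$, because $v_i\ge2$.
So now every subcollection with at least two members has positive surplus.

Next adjoin $\tau$. Adding $\tau$ to a non-empty subcollection lowers its surplus by at most $1$,
and only if its union contains $\tau$. In that case the subcollection has at least two members, so no surplus becomes negative.
The sum $\sum(|\Gamma_j|-2)$ is again $n-2$.
After discarding the shortened hyperedge if only two of its elements remain, we have a tight collection $\Gamma^\tau$.

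By Theorem~\ref{forms}, $F_{\Gamma^\tau}$ is non-zero and has weight $v_i-2$ with respect to $t_i$,
whereas $F_\Gamma$ has weight $v_i-1$. Their ratio has weight $-1$, so it is not a polynomial in the Pl\"ucker coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
A planar realization spans $\bP^2$, since $N$ is not a hyperedge by \ref{pairs}.
So its projections to $M_{0,n}$ lie in $\Delta_\Gamma$, by \ref{flags}.

Conversely, let $\Pi\in G^0$ be a general zero of $F_\Gamma$. As $F_\Gamma$ is prime,
Lemma~\ref{exchange} gives $F_{\Gamma^\tau}(\Pi)\ne0$ for every triple $\tau$ contained in no hyperedge.
By \ref{flags}, $\Pi$ represents a projection of distinct points $p_1,\ldots,p_n$ that span $\bP^2$
and are collinear along each hyperedge of $\Gamma$.
If some $\tau$ as above were collinear too, then so would be every member of $\Gamma^\tau$,
and \ref{flags} would give $F_{\Gamma^\tau}(\Pi)=0$.
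Thus every collinear triple lies in a hyperedge. By \ref{pairs}, so does every larger collinear set.
Hence the $p_i$ form a planar realization.
\end{proof}

\section{Contraction onto a Torus Quotient}\label{contr}

Let $\Gamma$ again be any tight collection.

\begin{Definition}
The product $\mu$ of all the coordinates $[ab]_j$ is a $T$-semi-invariant section of an ample line bundle on $Y$.
Linearize this bundle so that $\mu$ is invariant, and let
$$q:\ Y^{ss}\to X_\Gamma=Y/\!\!/T$$
be the GIT quotient. By \cite[Chapter 1]{MFK}, $X_\Gamma$ is a normal projective variety, $q$ is surjective,
and $Y^0=\{\mu\ne0\}$ is the preimage of an open set $X^0\subset X_\Gamma$.
Moreover, $Y^0\to X^0$ is a geometric quotient provided that all orbits in $Y^0$ have the same dimension.
\end{Definition}

\begin{Theorem}\label{contraction}
The map $\rho$ induces a birational contraction $\varphi:\oM_{0,n}\dra X_\Gamma$.
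It is regular on $M_{0,n}$, and its exceptional locus there is $\Delta_\Gamma$.
\end{Theorem}

Instead of listing the divisors of $X_\Gamma$, we will show that each is dominated by a divisor of $\oM_{0,n+1}$.
This rests on the following consequence of the dimension count.

\begin{Lemma}\label{nowhere}
If $\Lambda$ is a general point of a prime divisor $B\subset Y$, then $V(\Lambda)$ contains a vector with no zero coordinate.
\end{Lemma}

\begin{proof}
Fix $a\in N$ and let $J=\bigcup_{Z\ni a}I_Z$. The fiber of $J$ over $\Lambda\in Y$ is the projectivization of
$V(\Lambda)\cap\{s_a=0\}$, so $J$ maps onto $Y$.
By Lemma~\ref{count}, $I_{\{a\}}$ is irreducible of dimension $\dim Y$, and the other pieces of $J$ have smaller dimension.
Hence $I_{\{a\}}$ dominates $Y$, and the part of $J$ over $B$ has dimension at most $\dim Y-1$.
The fiber over a general $\Lambda\in B$ is therefore finite.
Since $\dim V(\Lambda)\ge2$, it follows that $V(\Lambda)\not\subset\{s_a=0\}$. This holds for every $a$, and $k$ is infinite.
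\end{proof}

\begin{proof}[Proof of Theorem~\ref{contraction}]
There are three steps.

\begin{Review}\textsc{The exceptional locus.}
Suppose that $t\in T$ fixes a point of $Y^0$. Then $t_at_b$ is the same for all pairs $a\ne b$ in $\Gamma_j$,
so $t$ is constant on each hyperedge. If $t$ takes $m$ values, group the hyperedges by these values.
The surpluses of the $m$ groups add up to $2-2m$, so $m=1$.
Thus only scalars fix points of $Y^0$. Consequently $X^0=Y^0/T$, and $\rho$ descends to a morphism $\varphi:M_{0,n}\to X^0$.

Let $U\subset Y$ be the open set where no $\Psi_{ab}$ vanishes. It is $T$-invariant, and non-empty by \eqref{nonzero}.
By \eqref{inverse} and \eqref{product}, $U\subset Y^0$, and $\rho$ and $\Psi$ are inverse isomorphisms between $G^0\setminus\{F=0\}$ and $U$.
So $\varphi$ is an open immersion on $M_{0,n}\setminus\Delta_\Gamma$, and in particular is birational.

If instead $\Pi\in G^0$ and $F(\Pi)=0$, the fiber of $\rho$ through $\Pi$ consists of all planes of $G^0$ contained in $V(\rho(\Pi))$.
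It is irreducible of dimension at least $2$. It injects into $M_{0,n}$, because only scalars fix $\rho(\Pi)$.
So no point of $\Delta_\Gamma$ is isolated in its fiber under $\varphi$.
\end{Review}

\begin{Review}\textsc{An extra marked point.}\label{kappa}
Let $\one=(1,\ldots,1)\in k^N$. Sending $(x_1,\ldots,x_n,\infty)$ to the span of $\one$ and $x$
identifies $M_{0,n+1}$ with $\{\Pi\in G^0:\one\in\Pi\}$. The map $\rho$ takes this set to
$$Q=\{\Lambda\in Y:\one\in V(\Lambda)\}=\prod_{j=1}^d\bP\bigl(k^{\Gamma_j}/k\one\bigr).$$
Recall that forgetting a marked point is a flat morphism whose fibers are stable rational curves \cite{Kn},
and that $(x,\infty)\mapsto[x]$ extends to Kapranov's morphism $\oM_{0,A\cup\{n+1\}}\to\bP(k^A/k\one)$ \cite[\S4]{Ka}.
Composing these for each $A=\Gamma_j$, we extend $\rho|_{M_{0,n+1}}$ to a morphism
$$\kappa:\ \oM_{0,n+1}\to Q.$$
If $\pi:\oM_{0,n+1}\to\oM_{0,n}$ forgets the last point, then $q\circ\kappa=\varphi\circ\pi$ on $M_{0,n+1}$.

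Note that if $s\in V(\Lambda)$ has no zero coordinate, then $s\in T$ and $s^{-1}\Lambda\in Q$.
This applies to any $\Lambda\in U$, so $Q\cap U$ is non-empty.
On $Q\cap U$ the map $\Psi$ inverts $\kappa$. Hence $\kappa$ is birational, and therefore surjective.
\end{Review}

\begin{Review}\textsc{The inverse contracts no divisor.}
Let $B\subset X_\Gamma$ be a prime divisor. We use the following remark twice.
If the image of a dominant morphism from a variety to $X_\Gamma$ contains a dense subset of $B$,
then some prime divisor of that variety dominates $B$.
Indeed, $B$ is Cartier near its generic point, and there its preimage has pure codimension one.

First, some prime divisor of $Y^{ss}$ dominates $B$.
By Lemma~\ref{nowhere}, the $T$-orbit of its general point meets $Q=\kappa(\oM_{0,n+1})$.
So the image of the dominant morphism $q\circ\kappa:\kappa^{-1}(Y^{ss})\to X_\Gamma$ contains a dense subset of $B$.
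By the remark again, $B$ is dominated by a prime divisor $B'\subset\kappa^{-1}(Y^{ss})$.

Since $X_\Gamma$ is normal, $\varphi^{-1}$ is defined at the generic point of $B$.
Since $\pi=\varphi^{-1}\circ q\circ\kappa$, it sends that point to the generic point of $\pi(B')$.
The fibers of $\pi$ are curves, so
$$\dim\pi(B')\ge\dim B'-1=n-4=\dim B.$$
\end{Review}
Thus $\varphi^{-1}$ does not contract $B$.
\end{proof}

\section{Extremality and Pull-backs}\label{extr}

\begin{Theorem}\label{extremal}
Let $\Gamma$ be a tight collection for which $\Delta_\Gamma$ is a prime divisor.
Then its closure $D$ spans an extremal ray of $\oEff(\oM_{0,n})$.
\end{Theorem}

We find a curve class that is negative on $D$ and on no other prime divisor.
That this suffices is well known (compare \cite{CC,O}); the argument is included.

\begin{proof}
The divisor $E=\pi^{-1}(D)$ is irreducible, because $\pi$ is flat and has irreducible fibers over $M_{0,n}$.
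It is contracted by the birational morphism $\kappa$ of \ref{kappa}: for $\Pi\in E\cap M_{0,n+1}$,
the planes $\Pi'\in G^0$ with $\one\in\Pi'\subset V(\rho(\Pi))$ form a positive-dimensional subset of $E$ on which $\kappa$ is constant.
So $r=\dim\kappa(E)$ is at most $n-4$.

Let $H$ be ample on $\oM_{0,n+1}$, let $L$ be the pull-back of an ample divisor on $Q$, and consider the curve class
$$\gamma=E\cdot L^r\cdot H^{n-4-r}.$$
By the choice of $r$ we have $\gamma\cdot L=0$ and $\gamma\cdot H>0$.
Since $L$ and $H$ are nef, $\gamma$ is non-negative on every prime divisor other than $E$.
As $L$ is big, some positive multiple of it is linearly equivalent to $H$ plus an effective divisor
(Kodaira's lemma, \cite[Lemma 2.60]{KM}). Intersecting with $\gamma$ gives $\gamma\cdot E<0$.
By the projection formula, $C=\pi_*\gamma$ is negative on $D$ and non-negative on every other prime divisor of $\oM_{0,n}$.

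Let $\ell$ be a linear form on $N^1(\oM_{0,n})_\bR$ that is non-negative on $\oEff(\oM_{0,n})$. Then
$$\ell'=\ell-\frac{\ell(D)}{C\cdot D}\,C$$
vanishes on $D$ and is non-negative on all other prime divisors, hence on $\oEff(\oM_{0,n})$.
The pseudoeffective cone of a smooth projective variety contains no line, so the forms $\ell$ span the dual space.
The map $\ell\mapsto\ell'$ is a projection onto $D^\perp$, so the forms $\ell'$ span $D^\perp$.
The face of $\oEff(\oM_{0,n})$ on which they all vanish is therefore $\bR_{\ge0}D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems \ref{prime} and \ref{realize} prove (1) and identify $D_\Gamma$ with the closure of $\Delta_\Gamma$.
Then (2) follows from Theorem~\ref{extremal}, and (3) from Theorem~\ref{contraction}.

Finally, let $\Gamma$ be an irreducible hypertree on a subset $K\subset N$.
Fix distinct $a,b\in K$, and enlarge $\Gamma$ to a collection $\Gamma^+$ by adding the triples $\{a,b,i\}$ for $i\in N\setminus K$.
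Each new triple has a vertex that lies in no other hyperedge, so $\Gamma^+$ is tight on $N$.
For $\Pi\in G^0$, the new equations of $V(\rho(\Pi))$ merely express each new coordinate $s_i$ in terms of $s_a$ and $s_b$.
By \eqref{jump}, $\Delta_{\Gamma^+}$ is thus the preimage of $\Delta_\Gamma\subset M_{0,K}$ in $M_{0,n}$.
The map $\oM_{0,n}\to\oM_{0,K}$ is flat with integral fibers over $M_{0,K}$.
So the pull-back of $D_\Gamma$ is a prime divisor, equal to the closure of $\Delta_{\Gamma^+}$.
Theorems \ref{extremal} and \ref{contraction}, applied to $\Gamma^+$, give (2) and (3) for this divisor.
\end{proof}

\end{document}
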